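\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rs}[1]{\boldsymbol{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{\mathrm{T}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pq}{\mathbb{P}_{\rs q}}
\newcommand{\Pqd}{\mathbb{P}_{\rs q|\rs\delta}}
\newcommand{\avg}{\frac{1}{T+1}\sum_{t=0}^{T}}

\begin{document}
\title{Time-invariant Prefix Coding for LQG Control\\ via Discrete Gaussian Codebooks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuvelier, Tanaka, and Heath showed that a dithered quantizer and a fixed prefix-free code can meet a linear--quadratic--Gaussian (LQG) cost constraint at a bitrate close to the directed information lower bound, both in expectation and almost surely. Their code is matched to the limiting distribution of a Markov chain, and most of their proof is spent on the existence of this distribution and on convergence to it. We give a short proof of their theorem, with the same architecture and constants, using a code matched to an explicit discrete Gaussian. Each of the two rate bounds takes one application of Jensen's inequality. The time averages converge because the closed loop is a stable linear system driven by IID noise. The proof uses no Markov chain theory and no estimate of relative entropy, and it does not require the process noise to be Gaussian.
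\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{his} paper concerns a linear plant whose sensor reaches the controller over a noiseless binary channel. The sensor sends one variable-length codeword per timestep, and the aim is to meet an LQG cost constraint with few bits on average. It is desirable to use one prefix-free codebook forever. Nothing then has to be redesigned online, and any listener can tell where a transmission ends. The main theorem of Cuvelier, Tanaka, and Heath \cite[Thm.~IV.3]{CTH} says that this is possible within a bounded number of bits per plant dimension of the minimum bitrate. We give a simpler proof.

\subsection{Our Contribution}
The theorem asserts that there is a probability mass function (PMF) whose Shannon--Fano--Elias (SFE) codes have small time-average length. In \cite{CTH}, this PMF is the limiting law of the quantizer output. Its existence is deduced from a criterion on weakly transient sets, through uniform lower bounds on $n$-step transition densities. Irreducibility and aperiodicity then give a law of large numbers. Finally, the mismatch between the code and the law at time $t$ is controlled by proving convergence in Kullback--Leibler (KL) divergence.

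The rate bounds to be proved, however, are Gaussian maximum-entropy bounds, and a code can attain them without matching the source. We take the PMF proportional to a Gaussian density on the dithered lattice. Codeword lengths are then quadratic in the quantizer's reconstruction, up to terms that Jensen's inequality controls, so a covariance calculation suffices to bound their mean. The only limit theorem for random processes that we need is Birkhoff's, for functions of an IID sequence.

We prove all three parts of the theorem, including the existence of the limits, and use no result of \cite{CTH}. The auxiliary statements in \cite{CTH} about the limiting law are neither needed nor reproved. One correction is necessary. The almost sure control cost is printed in \cite{CTH} as ``$<\gamma$'', but it can equal $\gamma$. We compute it exactly, and show in the Appendix that a small change of design makes the inequality strict without weakening the rate bounds.

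\subsection{Literature Review}
Entropy-coded dithered quantization \cite{ZF} was applied to control under an average rate constraint by Silva, Derpich, and {\O}stergaard \cite{Silva}. Tanaka et al.\ \cite{ISIT} treated vector plants, using the semidefinite program of \cite{SDP}, and Kostina and Hassibi \cite{KH} gave a scheme without dither. More recently, Atay, Chandrasekaran, and Kostina \cite{ACK} obtained finite-horizon bounds for nonlinear plants. In all of these works the lossless code may vary with time. The proof in \cite{CTH} is the only proof of the time-invariant theorem, in this generality, that we know of. Its authors later noted that their limiting law is difficult to compute, and turned to adaptive coding \cite{Online}.

We borrow two observations from \cite{CTH}. The estimation error obeys a linear recursion with IID input, which is used there in the KL estimate. Also, a given quantizer input can produce at most $2^m$ outputs. Our other tools have precedents as well. That Gaussian codebooks perform according to the second moment of the source is familiar from mismatched source coding \cite{Lapidoth}. Discrete Gaussians on shifted and dithered lattices are used for channel coding in \cite{LB,CDL}. Coding a dithered quantization with a density model evaluated at the reconstruction is common in learned compression \cite{YMT}. Comparing a stable recursion with a copy started in the infinite past is standard \cite{DF}, and the proof of Lemma~\ref{lem:avg} uses Moreau's quadratic envelope \cite{Moreau}.

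\textbf{Notation and Organization:} Random variables are in boldface, logarithms are to base two, $\|\cdot\|$ is the Euclidean norm, and $\|x\|_M^2=x^\tp Mx$. A matrix is \emph{stable} if its spectral radius is less than one. For a fixed $\Delta>0$, put $\Lambda=(\Delta\mathbb{Z})^m$ and $\U=[-\Delta/2,\Delta/2)^m$. The \emph{cells} $q+\U$, $q\in\Lambda$, partition $\mathbb{R}^m$, and $Q_\Delta$ maps $q+\U$ to $q$. Sections~\ref{sec:model} and \ref{sec:rd} recall the problem and the lower bound. Section~\ref{sec:main} states and proves the theorem, and Section~\ref{sec:concl} concludes.

\section{System Model and Problem Formulation}\label{sec:model}
The model is that of \cite{CTH}. The state $\rs x_t\in\mathbb{R}^m$ evolves as
\begin{equation}
\rs x_{t+1}=A\rs x_t+B\rs u_t+\rs w_t,\qquad t\ge0,
\end{equation}
where $(A,B)$ is stabilizable, $\rs x_0\sim\mathcal N(0,X_0)$ with $X_0\succeq0$, and the $\rs w_t$ are IID $\mathcal N(0,W)$ with $W\succ0$. The encoder and decoder share a dither sequence $\{\rs\delta_t\}$, IID uniform on $\U$. The initial state, the noise, and the dither are mutually independent. At time $t$ the encoder observes $\rs x_t$ and sends a binary string $\rs a_t$ of length $\ell(\rs a_t)$. The decoder then chooses $\rs u_t$.

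Two of the prefix constraints of \cite{CTH} appear in the theorem, and we keep their numbers.

\smallskip\noindent\textbf{Prefix Constraint 1.} Given the past codewords and controls and the dither up to time $t$, the possible values of $\rs a_t$ form a prefix-free set.

\smallskip\noindent\textbf{Prefix Constraint 3.} The possible values of all the $\rs a_t$, $t\ge0$, together form a prefix-free set.

\smallskip
For weights $Q\succeq0$ and $\Phi\succ0$, the problem is to minimize the time average of $\E[\ell(\rs a_t)]$ while keeping the time average of $\E[\|\rs x_{t+1}\|_Q^2+\|\rs u_t\|_\Phi^2]$ at most $\gamma$.

\section{Rate Distortion Lower Bound}\label{sec:rd}
Let $S$ be the stabilizing solution of the control Riccati equation. That is, with $H=B^\tp SB+\Phi$, $K=-H^{-1}B^\tp SA$, and $\Theta=K^\tp HK$, we have $S=A^\tp SA+Q-\Theta$, and $A+BK$ is stable. Expanding both sides gives the usual completion of squares,
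\begin{equation}\label{eq:square}
\|x\|_Q^2+\|u\|_\Phi^2+\|Ax+Bu\|_S^2=\|x\|_S^2+\|u-Kx\|_H^2 .
\end{equation}
The directed information lower bound on the bitrate is \cite{SDP,Converse}
\begin{equation}\label{eq:rd}
\mathcal R(\gamma)=\min\Big\{\tfrac12\log\frac{\det(APA^\tp+W)}{\det P}\;:\;0\prec P\preceq APA^\tp+W,\ \ \Tr(\Theta P)+\Tr(WS)\le\gamma\Big\}.
\end{equation}
This is the log-det program in \cite{CTH}, with its slack variable eliminated by a Schur complement. We use \eqref{eq:rd} only as a definition.

As in \cite{CTH}, let $\hat P$ be a minimizer, put $\hat P_+=A\hat PA^\tp+W$ and $V=\frac{\Delta^2}{12}I$, and let $C\in\mathbb{R}^{m\times m}$ be any matrix with $C^\tp V^{-1}C=\hat P^{-1}-\hat P_+^{-1}$. Define
\[
\Sigma=C\hat P_+C^\tp+V,\qquad J=\hat P_+C^\tp\Sigma^{-1},\qquad L=AJ,\qquad R=A-LC .
\]
The matrix inversion lemma gives $J=\hat PC^\tp V^{-1}$, and hence $I-JC=\hat P\hat P_+^{-1}$. Therefore
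\begin{align}
(I-JC)\hat P_+(I-JC)^\tp+JVJ^\tp&=\hat P,\label{eq:post}\\
R\hat P_+R^\tp+LVL^\tp+W&=\hat P_+,\label{eq:lyap}
\end{align}
where \eqref{eq:lyap} results from applying $X\mapsto AXA^\tp+W$ to \eqref{eq:post}. Since $\hat P_+\succ0$ and $W\succ0$, the Lyapunov equation \eqref{eq:lyap} shows that $R$ is stable. Finally, $\det\Sigma/\det V=\det(I+\hat P_+C^\tp V^{-1}C)=\det\hat P_+/\det\hat P$, so
\begin{equation}\label{eq:eta}
\eta:=\mathcal R(\gamma)+\frac m2\log\frac{2\pi e}{12}=\frac12\log\det(2\pi e\Sigma)-m\log\Delta .
\end{equation}

\section{Upper Bounds (Achievability)}\label{sec:main}
\subsection{Key ingredients}
\subsubsection{Shannon--Fano--Elias codes}
A strictly positive PMF $\mu$ on $\Lambda$ defines two lossless prefix-free codes \cite[Sec.~5.9 and Prob.~5.28]{CT}. The \emph{unsorted} code fixes any enumeration of $\Lambda$ and encodes $q$ by the first $\lceil-\log\mu(q)\rceil+1$ binary digits of $\sum_{q'<q}\mu(q')+\mu(q)/2$. The \emph{sorted} code enumerates $\Lambda$ by nonincreasing mass and uses the first $\lceil-\log\mu(q)\rceil$ digits of $\sum_{q'<q}\mu(q')$.

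\subsubsection{Subtractive dither}
The following fact is classical \cite{Schuchman}.
\begin{proposition}\label{prop:dither}
If $z\in\mathbb{R}^m$ is fixed and $\rs\delta$ is uniform on $\U$, then $Q_\Delta(z+\rs\delta)-\rs\delta-z$ is uniform on $\U$.
\end{proposition}
\begin{proof}
The map $x\mapsto x-Q_\Delta(x)$ cuts $z+\U$ into finitely many boxes and translates them onto a partition of $\U$. It therefore sends $z+\rs\delta$ to a uniform vector on $\U$, and this law is symmetric.
\end{proof}

\subsubsection{Birkhoff's theorem}
Let $\{\rs n_t\}_{t\in\mathbb{Z}}$ be IID, and let $\rs\xi^*_t=\psi(\rs n_t,\rs n_{t-1},\dots)$ for a fixed measurable $\psi$. Then $\{\rs\xi_t^*\}$ is stationary and ergodic. For any stationary ergodic sequence and any Borel $g$ with $\E|g(\rs\xi_0^*)|<\infty$, we have $\avg g(\rs\xi_t^*)\to\E[g(\rs\xi_0^*)]$ almost surely \cite[Secs.~6.1--6.2]{Durrett}.

\subsection{The architecture and the theorem: Overview}
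The encoder and decoder both run the following recursion from $\bar{\rs x}_{0|-1}=0$:
\begin{equation}\label{eq:loop}
\begin{aligned}
\rs e_t&=\rs x_t-\bar{\rs x}_{t|t-1}, &\quad \rs q_t&=Q_\Delta(C\rs e_t+\rs\delta_t), &\quad \rs r_t&=\rs q_t-\rs\delta_t,\\
\bar{\rs x}_{t|t}&=\bar{\rs x}_{t|t-1}+J\rs r_t, & \rs u_t&=K\bar{\rs x}_{t|t}, & \bar{\rs x}_{t+1|t}&=A\bar{\rs x}_{t|t}+B\rs u_t .
\end{aligned}
\end{equation}
Only the encoder computes the error $\rs e_t$ and the quantization $\rs q_t$. It encodes $\rs q_t$ losslessly as $\rs a_t$, after which both sides know the reconstruction $\rs r_t$. This is the architecture of \cite{CTH}. None of the variables in \eqref{eq:loop} depends on which lossless code is used.

\begin{theorem}[cf.\ {\cite[Thm.~IV.3]{CTH}}]\label{thm:main}
There is a conditional PMF $\Pqd$ on $\Lambda$ for which the following hold.
\begin{enumerate}
\item[(i)] Let $\rs a_t$ be the codeword of $\rs q_t$ in the unsorted code for $\Pqd(\cdot|\rs\delta_t)$. Then Prefix Constraint 1 holds, and
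\[
\lim_{T\to\infty}\avg\ell(\rs a_t)\overset{\mathrm{a.s.}}{=}\lim_{T\to\infty}\avg\E[\ell(\rs a_t)]\le\mathcal R(\gamma)+\frac m2\log\frac{2\pi e}{12}+2 .
\]
\item[(ii)] Let $\Pq(q)=\Delta^{-m}\int_\U\Pqd(q|\delta)\,d\delta$, and let $\rs a_t$ be the codeword of $\rs q_t$ in the sorted code for $\Pq$. Then Prefix Constraint 3 holds, and
\[
\lim_{T\to\infty}\avg\ell(\rs a_t)\overset{\mathrm{a.s.}}{=}\lim_{T\to\infty}\avg\E[\ell(\rs a_t)]\le\mathcal R(\gamma)+m\Big(1+\frac12\log\frac{2\pi e}{12}\Big)+1 .
\]
\item[(iii)] For any lossless code, $\avg(\|\rs x_{t+1}\|_Q^2+\|\rs u_t\|_\Phi^2)$ converges, almost surely and in expectation, to $\Tr(\Theta\hat P)+\Tr(WS)\le\gamma$.
\end{enumerate}
\end{theorem}

The PMF is explicit. Let $\varphi$ be the $\mathcal N(0,\Sigma)$ density, and set
\begin{equation}\label{eq:pmf}
Z(r)=\sum_{\lambda\in\Lambda}\varphi(r+\lambda),\qquad p(r)=\frac{\varphi(r)}{Z(r)},\qquad \Pqd(q|\delta)=p(q-\delta).
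\end{equation}
Since $Z$ is $\Lambda$-periodic, $\Pqd(\cdot|\delta)$ is a strictly positive PMF for every $\delta$. The marginal $\Pq(q)$ is the average of $p$ over the cell $q+\U$.

\subsection{Proof of Theorem \ref{thm:main}}
We bound the mean codeword length for an input of the right covariance, show that a stationary copy of the loop has that covariance, and transfer time averages from the copy to the true loop.

The series for $Z$ converges uniformly on compact sets. Thus $Z$ is continuous, positive, and periodic, and $\log Z$ is bounded. Consequently, for some constant $c$,
\begin{equation}\label{eq:growth}
0\le-\log p(r)\le c(1+\|r\|^2),\qquad 0\le-\log\Pq(Q_\Delta(r))\le c(1+\|r\|^2).
\end{equation}
The second bound follows from the first, because $\Pq(Q_\Delta(r))$ is an average of $p$ over points within $\Delta\sqrt m$ of $r$. In particular, the expectations in the next lemma are finite.

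\begin{lemma}\label{lem:rate}
Let $\rs r=\rs z+\rs v$, where $\rs v$ is uniform on $\U$ and independent of $\rs z$, and suppose that $\E[\rs r\rs r^\tp]=\Sigma$. Then
\[
\E[-\log p(\rs r)]\le\eta,\qquad \E[-\log\Pq(Q_\Delta(\rs r))]\le\E[-\log p(\rs r)]+m .
\]
\end{lemma}
\begin{proof}
Given $\rs z=z$, the vector $\rs r$ is uniform on $z+\U$. The $\Lambda$-translates of this cube tile $\mathbb{R}^m$, so $\E[Z(\rs r)]=\Delta^{-m}\int_{\mathbb{R}^m}\varphi=\Delta^{-m}$. Also $\E[\rs r^\tp\Sigma^{-1}\rs r]=m$. By Jensen's inequality and \eqref{eq:eta},
\begin{equation}\label{eq:jensen}
\E[-\log p(\rs r)]=\E[-\log\varphi(\rs r)]+\E[\log Z(\rs r)]\le\tfrac12\log\det(2\pi e\Sigma)-m\log\Delta=\eta .
\end{equation}
Next, the function $r\mapsto p(r)/\Pq(Q_\Delta(r))$ has integral $\Delta^m$ over every cell, and $z+\U$ meets at most $2^m$ cells. Hence $\E[p(\rs r)/\Pq(Q_\Delta(\rs r))]\le2^m$. By Jensen's inequality, the logarithm of this ratio has mean at most $m$.
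\end{proof}

Define the quantization noise $\rs v_t=\rs r_t-C\rs e_t$ and the filtered error $\rs e_{t|t}=\rs x_t-\bar{\rs x}_{t|t}$. In these variables the loop is linear:
\begin{equation}\label{eq:linear}
\begin{gathered}
\rs r_t=C\rs e_t+\rs v_t,\qquad \rs e_{t|t}=(I-JC)\rs e_t-J\rs v_t,\qquad \rs u_t=K(\rs x_t-\rs e_{t|t}),\\
\rs x_{t+1}=A\rs x_t+B\rs u_t+\rs w_t,\qquad \rs e_{t+1}=R\rs e_t-L\rs v_t+\rs w_t .
\end{gathered}
\end{equation}
Write $\rs\xi_t=(\rs x_t,\rs e_t,\rs v_t,\rs w_t)$.

\begin{lemma}\label{lem:stat}
The equations \eqref{eq:linear} have a stationary, ergodic, square-integrable solution $\rs\xi_t^*=(\rs x_t^*,\rs e_t^*,\rs v_t,\rs w_t)$, driven by the same noise, such that $\rs\xi_t-\rs\xi_t^*\to0$ almost surely and in mean square. For each $t$, the vectors $(\rs x_t^*,\rs e_t^*)$, $\rs v_t$, and $\rs w_t$ are independent, $\rs v_t$ is uniform on $\U$, and $\E[\rs e_t^*\rs e_t^{*\tp}]=\hat P_+$.
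\end{lemma}
\begin{proof}
Put $\rs n_t=(\rs v_t,\rs w_t)$. Condition on $\rs x_0$ and on $(\rs\delta_i,\rs w_i)_{i<t}$. This fixes $\rs e_t$ and $\rs n_0,\dots,\rs n_{t-1}$, and leaves the law of $(\rs\delta_t,\rs w_t)$ unchanged. By Proposition~\ref{prop:dither}, $\rs v_t$ is then uniform on $\U$ and independent of $\rs w_t$. So the $\rs n_t$ are IID, with independent zero-mean components of covariances $V$ and $W$. Extend the sequence to $t<0$ by independent copies.

By \eqref{eq:linear}, $\rs s_t=(\rs x_t,\rs e_t)$ satisfies $\rs s_{t+1}=F\rs s_t+G\rs n_t$ for constant matrices $F$ and $G$. The matrix $F$ is block triangular with diagonal blocks $A+BK$ and $R$, so it is stable. The series
\[
\rs s_t^*=(\rs x_t^*,\rs e_t^*)=\sum_{i\ge0}F^iG\,\rs n_{t-1-i}
\]
therefore converges almost surely and in mean square. It is independent of $\rs n_t$ and satisfies the same recursion, so $\rs s_t-\rs s_t^*=F^t(\rs s_0-\rs s_0^*)\to0$ in both senses. As a fixed function of $(\rs n_t,\rs n_{t-1},\dots)$, the sequence $\rs\xi_t^*$ is stationary and ergodic. By stationarity, $\E[\rs e_t^*\rs e_t^{*\tp}]$ solves $X=RXR^\tp+LVL^\tp+W$. The solution is unique because $R$ is stable, and by \eqref{eq:lyap} it is $\hat P_+$.
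\end{proof}

Codeword lengths are discontinuous functions of $\rs\xi_t$, and the last lemma allows for this.

\begin{lemma}\label{lem:avg}
Let $f$ be Borel with $|f(a)|\le c(1+\|a\|^2)$, and suppose that $\rs\xi_0^*$ is almost surely a point of continuity of $f$. Then $\avg f(\rs\xi_t)\to\E[f(\rs\xi_0^*)]$ almost surely, and $\E[f(\rs\xi_t)]\to\E[f(\rs\xi_0^*)]$.
\end{lemma}
\begin{proof}
For integers $k>2c$, let $g_k(a)=\sup_b\big(|f(b)-f(a)|-k\|b-a\|^2\big)$. This function is Borel, since $a\mapsto\sup_b(\pm f(b)-k\|b-a\|^2)$ is lower semicontinuous for either sign. We have
\[
|f(b)-f(a)|\le c(2+3\|a\|^2)+2c\|b-a\|^2 .
\]
So $0\le g_k(a)\le c(2+3\|a\|^2)$, and the supremum may be restricted to those $b$ with $(k-2c)\|b-a\|^2\le c(2+3\|a\|^2)$. It follows that $g_k(a)\to0$ as $k\to\infty$ wherever $f$ is continuous, and $\E[g_k(\rs\xi_0^*)]\to0$ by dominated convergence. By definition,
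\[
|f(\rs\xi_t)-f(\rs\xi_t^*)|\le g_k(\rs\xi_t^*)+k\|\rs\xi_t-\rs\xi_t^*\|^2 .
\]
By Birkhoff's theorem and Lemma~\ref{lem:stat}, the time average of the right side tends almost surely to $\E[g_k(\rs\xi_0^*)]$. Its expectation has the same limit. Letting $k\to\infty$, we see that the time average and the expectation of the left side both tend to zero. Birkhoff's theorem for $f(\rs\xi_t^*)$ finishes the proof.
\end{proof}

We now prove the theorem. Define $\rs r_t^*$, $\rs e_{t|t}^*$, and $\rs u_t^*$ from $\rs\xi_t^*$ by \eqref{eq:linear}.

\emph{Parts (i) and (ii).} The code in (i) is prefix-free for each value of $\rs\delta_t$, and (ii) uses a single prefix-free code. This gives the two prefix constraints. Since $\rs r_t=\rs q_t-\rs\delta_t$, we have $\rs q_t=Q_\Delta(\rs r_t)$ almost surely. The codeword lengths in the two cases are therefore $\ell_1(\rs r_t)$ and $\ell_2(\rs r_t)$, where
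\[
\ell_1(r)=\lceil-\log p(r)\rceil+1,\qquad \ell_2(r)=\lceil-\log\Pq(Q_\Delta(r))\rceil .
\]
Both functions grow at most quadratically, by \eqref{eq:growth}. Both are also continuous outside a Lebesgue null set. For $\ell_2$ this holds because it is constant on cells. The function $\ell_1$ can jump only on the level sets $\{p=2^{-j}\}$, $j\in\mathbb{Z}$. Now
\[
\frac1{p(r)}=\sum_{\lambda\in\Lambda}\exp\big(-\lambda^\tp\Sigma^{-1}r-\tfrac12\lambda^\tp\Sigma^{-1}\lambda\big)
\]
is strictly convex, because $\Lambda$ spans $\mathbb{R}^m$. Each level set thus meets every line in at most two points, and is null by Fubini's theorem.

By Lemma~\ref{lem:stat}, $\rs r_0^*=C\rs e_0^*+\rs v_0$ with $\rs v_0$ uniform and independent of $\rs e_0^*$. Hence $\rs r_0^*$ has a density, and $\E[\rs r_0^*\rs r_0^{*\tp}]=C\hat P_+C^\tp+V=\Sigma$. Apply Lemma~\ref{lem:avg} to $f(x,e,v,w)=\ell_i(Ce+v)$. The time averages of $\ell(\rs a_t)$ (almost surely) and of $\E[\ell(\rs a_t)]$ both converge to $\E[\ell_i(\rs r_0^*)]$. Lemma~\ref{lem:rate} gives
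\[
\E[\ell_1(\rs r_0^*)]\le\eta+2,\qquad \E[\ell_2(\rs r_0^*)]\le\eta+m+1,
\]
which are the stated bounds.

\emph{Part (iii).} By \eqref{eq:linear}, the stage cost is a quadratic form in $\rs\xi_t$. By Lemma~\ref{lem:avg} and stationarity, its time average converges in both senses to $\E[\|\rs x_0^*\|_Q^2+\|\rs u_0^*\|_\Phi^2]$. Since $\rs w_0$ is independent of $(\rs x_0^*,\rs u_0^*)$,
\[
\E\|\rs x_0^*\|_S^2=\E\|\rs x_1^*\|_S^2=\E\|A\rs x_0^*+B\rs u_0^*\|_S^2+\Tr(WS).
\]
Also $\rs u_0^*-K\rs x_0^*=-K\rs e_{0|0}^*$, and $\rs e_{0|0}^*$ has second moment $\hat P$ by \eqref{eq:post}. Taking expectations in \eqref{eq:square} at $(\rs x_0^*,\rs u_0^*)$ shows that the limit is $\Tr(WS)+\Tr(\Theta\hat P)$. This is at most $\gamma$ because $\hat P$ is feasible in \eqref{eq:rd}.\hfill$\square$

\section{Conclusion}\label{sec:concl}
The time-invariant rate bounds of \cite{CTH} are attained by a codebook that is determined in closed form by $\Sigma$ and $\Delta$. The proof yields two further facts.

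First, it never uses that $\rs w_t$ or $\rs x_0$ is Gaussian. The same codes satisfy Theorem~\ref{thm:main} for any IID zero-mean noise of covariance $W$ and any independent square-integrable initial state, although $\mathcal R(\gamma)$ need not then be a lower bound.

Second, it gives a bound at each finite time. Repeat the proof of Lemma~\ref{lem:rate} with $\rs r_t$ in place of $\rs r$. Only the value of $\E[\rs r^\tp\Sigma^{-1}\rs r]$ changes. By \eqref{eq:lyap} and \eqref{eq:linear}, $\E[\rs e_t\rs e_t^\tp]-\hat P_+=R^t(X_0-\hat P_+)(R^\tp)^t$. So $\E[\ell(\rs a_t)]$ is at most the bound in (i) or (ii) plus the geometrically decaying term
\[
\tfrac12(\log e)\,\Tr\big(\Sigma^{-1}CR^t(X_0-\hat P_+)(R^\tp)^tC^\tp\big).
\]

The dither is essential to both Lemma~\ref{lem:rate} and Lemma~\ref{lem:stat}. Our argument does not address the dither-free question raised in \cite{CTH}.

\appendix[Strictness of the Control Cost Bound]
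This appendix concerns the strict inequality printed in \cite[Thm.~IV.3(iii)]{CTH}. It is not used in the proof above.

\emph{Equality can occur.} Take $m=1$, $A=2$, $B=Q=\Phi=W=1$, and $\gamma>S$. Since $A+BK$ is stable, $K\neq0$ and $\Theta>0$. The objective in \eqref{eq:rd} is $\frac12\log(4+1/P)$, which is strictly decreasing, and the constraint $P\le4P+1$ always holds. Hence $\hat P=(\gamma-S)/\Theta$. By Theorem~\ref{thm:main}(iii), the time-average cost converges almost surely to exactly $\gamma$.

\emph{A perturbed design gives strict inequality.} Suppose that $\gamma$ exceeds $\Tr(WS)$, the cost of the state feedback $\rs u_t=K\rs x_t$. For $0<\theta\le1$, let $P_\theta=\theta\hat P$. Then $0\prec P_\theta\preceq AP_\theta A^\tp+W$. Build the loop and the codes from $P_\theta$ in place of $\hat P$, taking $C$ to be the positive semidefinite square root of $\frac{\Delta^2}{12}\big(P_\theta^{-1}-(AP_\theta A^\tp+W)^{-1}\big)$. Write $\Sigma_\theta$ and $Z_\theta$ for the resulting $\Sigma$ and $Z$.

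The optimality of $\hat P$ was used only to identify $\mathcal R(\gamma)$ in \eqref{eq:eta}, so the rest of the proof applies. The limiting cost is $\theta\,\Tr(\Theta\hat P)+\Tr(WS)$, which is less than $\gamma$ for $\theta<1$. The limiting bitrates are at most $b(\theta)+2$ and $b(\theta)+m+1$, where
\[
b(\theta)=\tfrac12\log\det(2\pi e\Sigma_\theta)+\Delta^{-m}\int_\U\log Z_\theta(r)\,dr
\]
is the left side of \eqref{eq:jensen} for this design. The function $b$ is continuous, since $\Sigma_\theta$ is continuous and the series for $Z_\theta(r)$ converges locally uniformly in $(\theta,r)$. The Fourier coefficients of $Z_1$ are $\Delta^{-m}$ times values of a Gaussian characteristic function, so none vanishes and $Z_1$ is not constant. Jensen's inequality in \eqref{eq:jensen} is therefore strict, and $b(1)<\eta$. For $\theta<1$ close enough to $1$ we still have $b(\theta)<\eta$. The bounds in (i) and (ii) then hold with the original $\mathcal R(\gamma)$, and the limiting cost is almost surely strictly less than $\gamma$.

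\end{document}
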